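\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{openquestion}[theorem]{Open Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Sweak}{\mathcal{S}_{\mathrm{weak}}}
\newcommand{\lc}{\mathrm{lc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{Step #1}.\ }
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[An elementary proof of the Strong Trace Conjecture]{Laminates for the $p$-system and an elementary proof of the Strong Trace Conjecture}
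\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short, self-contained proof of a recent theorem of Krupa: for a suitable pressure law, the one-dimensional $p$-system has a Riemann solution which is unique and stable among entropy solutions with the Strong Trace Property, although infinitely many bounded entropy solutions have the same data. The original proof rests on a $T_6$ configuration which is found, and shown to be non-degenerate, by computer. We use instead a pressure with two parallel affine pieces, for which laminates of finite order suffice. Stability follows from an algebraic factorization of the relative entropy flux. The argument applies to every two-shock Riemann solution for every smooth pressure with $p'<0<p''$, after a change of the pressure which is arbitrarily small in $C^1$.
\end{abstract}

\maketitle
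\tableofcontents

\section{Introduction}

We study the $p$-system of isentropic gas dynamics in Lagrangian coordinates,
\begin{equation}\label{eq:system}
\begin{cases}
v_t-u_x=0,\\
u_t+p(v)_x=0,
\end{cases}
\qquad U=(v,u)\in(0,\infty)\times\R,
\end{equation}
with a smooth pressure satisfying $p'<0$. Throughout, $h:=-p$. The characteristic speeds are $\pm\sqrt{h'(v)}$, and the natural entropy and entropy flux are
\[
\eta(U)=\frac{u^2}{2}+\int_1^v h(y)\,dy,\qquad q(U)=-u\,h(v).
\]

A \emph{state space} is a bounded, open, convex set $\mathcal V$ whose closure lies in $\{v>0\}$. A measurable map $U\colon\R\times[0,T)\to\mathcal V$ is an \emph{entropy solution} with initial data $U^0\colon\R\to\mathcal V$ if
\begin{equation}\label{eq:weak}
\int_0^T\!\!\int_\R\bigl(\rho(U)\varphi_t+j(U)\varphi_x\bigr)\,dx\,dt+\int_\R\rho(U^0)\varphi(x,0)\,dx\ge0
\end{equation}
for all Lipschitz $\varphi\ge0$ with compact support in $\R\times[0,T)$, and for each of the pairs
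\[
(\rho,j)=\pm(v,-u),\quad \pm(u,-h(v)),\quad(\eta,q).
\]
In other words, $U$ is a weak solution and $\eta(U)_t+q(U)_x\le0$. As usual, $U(\cdot,t)$, $0\le t\le T$, refers to the representative which is weakly-$*$ continuous in time.

\subsection{Strong Trace Property}
The relative entropy method of Dafermos \cite{Dafermos} and DiPerna \cite{DiPerna79} gives the $L^2$ stability of Lipschitz solutions. Leger and Vasseur \cite{LV} obtained the stability of shocks by moving them with an artificial velocity, called a shift. Kang and Vasseur \cite{KV} showed that, with different weights on the two sides of the shock, one gets a contraction. This technique of ``$a$-contraction with shifts'' now covers Riemann solutions \cite{KrupaRiemann} and small $BV$ solutions \cite{CKV}. The competing solution may be large and of infinite variation, but it must have the following property.

\begin{definition}[Strong Trace Property \cite{LV}]\label{def:trace}
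A bounded map $U$ has the \emph{Strong Trace Property} if for each Lipschitz curve $\gamma\colon[0,T]\to\R$ there are bounded functions $U_-,U_+$ with
\[
\lim_{n\to\infty}\int_0^T\esssup_{0<y<1/n}\bigl|U(\gamma(t)\pm y,t)-U_\pm(t)\bigr|\,dt=0.
\]
For given $\mathcal V$ and $T$, we write $\Sweak$ for the class of entropy solutions with this property.
\end{definition}

Writing $\sup$ for $\esssup$, as in \cite{Krupa,LV}, can only make the class smaller. The integrand is monotone in $n$. Hence, for almost every $t$, the function $U(\cdot,t)$ has the essential one-sided limits $U_\pm(t)$ at $\gamma(t)$.

\subsection{Strong Trace Conjecture}
The Strong Trace Conjecture asserts that this hypothesis cannot be dropped. More precisely, it asks for a strictly hyperbolic system with a strictly convex entropy, and for a solution which is unique among bounded entropy solutions with strong traces but not among all bounded entropy solutions. Krupa \cite{Krupa} formulated the conjecture and proved it, with computer assistance, using the $p$-system. We know of no other proof. Our aim is to give one which can be checked by hand in a few pages.

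\subsection{Relative entropy}
For a fixed state $Y=(v_Y,u_Y)$, put
\begin{gather*}
\eta(U\mid Y)=\frac{(u-u_Y)^2}{2}+\int_{v_Y}^v\bigl(h(y)-h(v_Y)\bigr)dy,\qquad
q(U;Y)=-(u-u_Y)\bigl(h(v)-h(v_Y)\bigr),\\
\Qcal(U;Y,\sigma)=q(U;Y)-\sigma\,\eta(U\mid Y).
\end{gather*}
The pair $(\eta(\cdot\mid Y),q(\cdot\,;Y))$ differs from $(\eta,q)$ by constants and by multiples of $(v,-u)$ and $(u,-h(v))$. So it may replace $(\eta,q)$ in \eqref{eq:weak}. On $\overline{\mathcal V}$, the quantity $\eta(U\mid Y)$ is comparable to $|U-Y|^2$. Moreover,
\begin{equation}\label{eq:fluxbound}
|q(U;Y)|\le k\,\eta(U\mid Y)\qquad\text{if }\sqrt{h'}\le k\text{ between $v$ and $v_Y$}.
\end{equation}
This follows from Young's inequality and the identity $(h(v)-h(v_Y))^2=2\int_{v_Y}^vh'\,(h-h(v_Y))\,dy$.

\subsection{Main theorem}
Let $p_0$ be smooth on $(0,\infty)$, with $p_0'<0<p_0''$. A \emph{two-shock solution} for $p_0$ is a weak solution of the form
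\begin{equation}\label{eq:Ubar}
\bar U(x,t)=
\begin{cases}
U_L,&x<\sigma_1t,\\
U_M,&\sigma_1t<x<\sigma_2t,\\
U_R,&x>\sigma_2t,
\end{cases}
\qquad \sigma_1<0<\sigma_2,\quad v_M<\min\{v_L,v_R\}.
\end{equation}
It is the classical self-similar solution for the Riemann data $\bar U^0$, equal to $U_L$ for $x<0$ and to $U_R$ for $x\ge0$. One example is
\[
p_0(v)=\frac1v,\qquad U_L=(4,\tfrac32),\quad U_M=(1,0),\quad U_R=(4,-\tfrac32),\qquad\sigma_2=-\sigma_1=\tfrac12.
\]

\begin{theorem}[Main theorem]\label{thm:main}
Let $\bar U$ be a two-shock solution for $p_0$. There is $C_0>0$ such that for every sufficiently small $\varepsilon>0$ there is a smooth $p\colon(0,\infty)\to\R$ with
\[
p'<0,\qquad\|p-p_0\|_{C^1}\le C_0\varepsilon,\qquad p(v)=p_0(v)\ \text{ for }|v-v_M|\ge4\varepsilon,
\]
for which $\bar U$ is still an entropy solution made of two Lax shocks, and the following hold.
\begin{enumerate}
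\item[(i)] The data $\bar U^0$ admit infinitely many entropy solutions $U$ on $\R\times[0,\infty)$ with $\|U-\bar U\|_{L^\infty}\le C_0\varepsilon$.
\item[(ii)] Let $R,T>0$, and let $\mathcal V$ be any state space containing $U_L,U_M,U_R$. Then there are $K,s>0$ such that for all $U\in\Sweak$ and all $\tau\in[0,T]$,
\begin{equation}\label{eq:stability}
\boxed{\;\|U(\cdot,\tau)-\bar U(\cdot,\tau)\|_{L^2((-R,R))}\le K\,\|U(\cdot,0)-\bar U^0\|_{L^2((-R-s\tau,R+s\tau))}^{1/2}.\;}
\end{equation}
In particular, $\bar U$ is the only solution in $\Sweak$ with data $\bar U^0$.
\end{enumerate}
\end{theorem}

\subsection{Consequences of the main theorem}
Fix one admissible choice of $p_0$, $\bar U$ and $\varepsilon$. Every sufficiently large $\mathcal V$ contains the values of the solutions in (i), and Theorem~\ref{thm:main} then gives the main theorem of \cite{Krupa}.

It also gives somewhat more. In \cite{Krupa} the outer states have very large volume. Here the shocks have any prescribed strength, the pressure can be $C^1$-close to a $\gamma$-law, and the additional solutions are uniformly close to the classical one.

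\subsection{Remarks on the proof and on earlier work}
Kirchheim, M\"uller and \v Sver\'ak \cite{KMS} wrote \eqref{eq:system}, together with conservation of $\eta$, as a differential inclusion. In \cite{Krupa}, a $T_6$ configuration for this inclusion is located numerically and then made exact. Its non-degeneracy is checked by symbolic $35\times35$ determinants, and solutions are obtained from the theory of \cite{Kim,MS}. Stability is proved there by an analysis along shock curves and a shift with discontinuous velocity.

We keep the plan of \cite{Krupa}: a constant relaxed state in a wedge (compare the fan subsolutions of \cite{CDK}), and $a$-contraction with a secant inequality in place of convexity. Three observations shorten the proof.

\subsubsection{Two affine pieces}
Suppose the graph of $h$ is locally symmetric about a point and contains two segments, on different lines, which the symmetry exchanges. Then contact discontinuities within either segment conserve $\eta$, and so do jumps between symmetric points. The contacts generate relatively open sets in two parallel hyperplanes of $\R^5$. The symmetric jumps join these two sets transversally. So the open set needed for convex integration is there without any non-degeneracy computation.

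That inflection points produce rank-one connections was proved by Lorent and Peng \cite{LP}, following remarks of DiPerna \cite{DiPerna85}. Piecewise affine stresses and jumps without dissipation are familiar in the theory of phase boundaries and nonclassical shocks \cite{AK,LeFloch}. For convex integration with a non-monotone stress, see \cite{KK}.

\subsubsection{The shocks stay in place}
Our relaxed state has the volume, velocity and pressure of $U_M$. Only its entropy and entropy flux are different, by $O(\varepsilon^2)$. The strict dissipation at the two classical shocks absorbs this difference.

\subsubsection{A factorization}
Up to a term whose sign can be read from the graph of $h$, the flux $\Qcal$ is a product of two quantities which do not change across a jump (Lemma~\ref{lem:factor}). This replaces the analysis along shock curves, which goes back to \cite{DiPerna79}. The velocity of our shift is a continuous monotone function of $v$ alone.

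\medskip
Two tools are standard, and we prove them only to keep the paper self-contained. Proposition~\ref{prop:ci} is the elementary case, for lamination hulls, of Gromov's method of in-approximations; see \cite{DLS,KMS,MS,Sz}. Lemma~\ref{lem:shift} is the case of continuous velocity of the construction in \cite{LV}.

\subsection{Further questions}
Like the pressure in \cite{Krupa}, ours is convex near $v_L$ and $v_R$ but not globally. Unlike \cite{Krupa}, we rely on rank-one connections, and we do not recover the $T_6$ configuration found there. When $p''>0$, there are no rank-one connections \cite{LP} and no $T_N$ configurations \cite{Krupa}. So neither construction answers the following.

\begin{openquestion}
Can a two-shock solution be non-unique among bounded entropy solutions when $p''>0$ everywhere?
\end{openquestion}

For genuinely nonlinear systems, with all convex entropies imposed, Talamini \cite{Talamini} obtains traces in a weaker sense than that of Definition~\ref{def:trace}.

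\subsection{Outline of the paper}
Section~\ref{sec:lam} introduces lamination hulls, and Section~\ref{sec:ci} carries out the convex integration. Section~\ref{sec:open} constructs the open set to which it is applied. Section~\ref{sec:pressure} defines the pressure. Part (ii) of Theorem~\ref{thm:main} is proved in Section~\ref{sec:pos}, and part (i) in Section~\ref{sec:neg}.

\section{Lamination hulls}\label{sec:lam}

For fields $Z=(v,u,f,E,Q)\colon\R^2\to\R^5$, consider the linear system
\begin{equation}\label{eq:linear}
v_t=u_x,\qquad u_t=f_x,\qquad E_t=Q_x.
\end{equation}
It has plane wave solutions, depending on $x+\lambda t$, with amplitudes in the cone
\[
\Lambda=\{(\xi,\lambda\xi,\lambda^2\xi,\zeta,\lambda\zeta):\xi,\zeta,\lambda\in\R\}.
\]
If $Z$ is arranged as the matrix with rows $(v,u)$, $(u,f)$, $(E,Q)$, the nonzero elements of $\Lambda$ have rank one.

\begin{definition}
A subset of $\R^5$ is \emph{lamination convex} if it contains the segment $[A,B]$ whenever it contains $A$ and $B$ and $B-A\in\Lambda$. The \emph{lamination hull} $\mathcal O^{\lc}$ is the smallest lamination convex set containing $\mathcal O$.
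\end{definition}

Note that taking the hull commutes with translations.

\begin{lemma}\label{lem:hull}
If $\mathcal O$ is bounded and open, then so is $\mathcal O^{\lc}$.
\end{lemma}

\begin{proof}
The set $\mathcal O^{\lc}$ lies in the convex hull of $\mathcal O$. Translating segments shows that its interior is lamination convex. This interior contains $\mathcal O$, so it equals $\mathcal O^{\lc}$.
\end{proof}

\section{Solutions by convex integration}\label{sec:ci}

Let $S=(0,1)^2$. If $W$ vanishes outside $S$, its \emph{copy} on the square $z_0+rS$ is the field $W((\cdot-z_0)/r)$.

\begin{proposition}\label{prop:ci}
Let $\mathcal K\subset\R^5$ be compact and $d=\dist(\cdot,\mathcal K)$. Let $\mathcal O\subset\R^5$ be a bounded open set such that
\begin{equation}\label{eq:inapprox}
\mathcal O\subset\bigl(\mathcal O\cap\{d<\delta\}\bigr)^{\lc}\qquad\text{for every }\delta>0.
\end{equation}
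Then for each $P\in\mathcal O$ there is a distributional solution $W\in L^\infty(\R^2;\R^5)$ of \eqref{eq:linear} which vanishes outside $S$, has mean zero, and satisfies $P+W\in\mathcal K$ a.e.\ in $S$.
\end{proposition}

\begin{proof}
A \emph{test field} is a field $(\phi_{xx},\phi_{xt},\phi_{tt},\psi_x,\psi_t)$ with $\phi,\psi\in C_c^\infty(S)$. Test fields solve \eqref{eq:linear} and have mean zero, and their copies on subsquares of $S$ are test fields. Let $\mathcal U=\mathcal O^{\lc}$, which is bounded and open by Lemma~\ref{lem:hull}. A test field $W$ is \emph{admissible at $Z$} if $Z+W$ takes all its values in $\mathcal U$.

\step1 \emph{For every $\delta>0$ and $Z\in\mathcal U$ there is $W_Z$, admissible at $Z$, with $\int_Sd(Z+W_Z)<\delta$.}

Fix $\delta$, and call $Z\in\mathcal U$ good if such a $W_Z$ exists. Points of $\mathcal O\cap\{d<\delta\}$ are good, with $W_Z=0$. By \eqref{eq:inapprox}, it suffices to show that the good points form a lamination convex set. So let $A,B$ be good, with $B-A=(\xi,\lambda\xi,\lambda^2\xi,\zeta,\lambda\zeta)$, and let $Z=A+\theta(B-A)$, $0<\theta<1$.

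Let $\mu>0$ be small. Take a $1$-periodic step function of mean zero with values $-\theta$ and $1-\theta$, mollify it, and integrate twice. This gives a smooth $1$-periodic $\omega$ such that $\omega''\in[-\theta,1-\theta]$ everywhere, and $\omega''\in\{-\theta,1-\theta\}$ on an open subset of $(0,1)$ of measure greater than $1-\mu$. Let $\chi\in C_c^\infty(S;[0,1])$ equal $1$ on an open square of area greater than $1-\mu$. For $n\in\mathbb N$, the potentials
\[
\phi=\xi n^{-2}\chi\,\omega\bigl(n(x+\lambda t)\bigr),\qquad\psi=\zeta n^{-1}\chi\,\omega'\bigl(n(x+\lambda t)\bigr)
\]
give the test field
\[
W=\chi\,\omega''\bigl(n(x+\lambda t)\bigr)(B-A)+O(1/n),
\]
and the error vanishes on that square. Since $[A,B]$ is a compact subset of $\mathcal U$, the field $W$ is admissible at $Z$ for large $n$.

Now $Z+W\in\{A,B\}$ on an open set of measure greater than $1-2\mu$. Choose finitely many disjoint squares in this set, of total area greater than $1-2\mu$. On each of them $Z+W$ is identically $A$ or identically $B$, and we add to $W$ the copy of $W_A$ or $W_B$ accordingly. The result $W_Z$ is admissible at $Z$, and
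\[
\int_Sd(Z+W_Z)\le\max\Bigl\{\int_Sd(A+W_A),\int_Sd(B+W_B)\Bigr\}+2\mu\sup_{\mathcal U}d.
\]
For small $\mu$ this is less than $\delta$.

\step2 \emph{Let $\delta>0$. Every $W$ admissible at $P$ is a weak $L^2$ limit of fields $W'$, admissible at $P$, with $\int_Sd(P+W')<2\delta$.}

Each $W_Z$ from Step 1 has compact range. So it is admissible at every point of some ball about $Z$, of radius less than $\delta$. The range of $P+W$ is compact and is covered by these balls. Divide $S$ into $n^2$ equal squares. For large $n$, the values of $P+W$ on each square lie in a single ball, and on that square we add to $W$ the copy of the corresponding $W_Z$. The result $W'$ is admissible at $P$, and $\int_Sd(P+W')<2\delta$ because $d$ is $1$-Lipschitz. The difference $W'-W$ is uniformly bounded and has mean zero on each square, so it tends weakly to zero as $n\to\infty$.

\step3 \emph{Passage to the limit.}

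Start from $W_0=0$. By Step 2, we can choose successively $W_{k+1}$, admissible at $P$, with
\[
\int_Sd(P+W_{k+1})<2^{-k},\qquad|\langle W_{k+1}-W_k,W_i\rangle_{L^2}|<2^{-k}\quad\text{for }i\le k.
\]
For $k>i$ we obtain
\[
\|W_k-W_i\|^2=\|W_k\|^2-\|W_i\|^2-2\langle W_k-W_i,W_i\rangle\le\|W_k\|^2-\|W_i\|^2+2^{2-i}.
\]
The left side is nonnegative, so $\limsup\|W_i\|^2\le\liminf\|W_k\|^2$. Thus the bounded sequence $\|W_k\|^2$ converges, and the same inequality shows that $(W_k)$ is Cauchy in $L^2$. Its limit has all the required properties.
\end{proof}

\section{The existence of an open set of laminates}\label{sec:open}

Fix a smooth odd function $\nu\colon\R\to[-1,1]$ with $\nu=1$ on $[1,\infty)$. For $0<\varepsilon\le1$, let
\[
g(v)=v+\varepsilon\nu(v),\qquad G(v,u)=\Bigl(v,\;u,\;g(v),\;\frac{u^2}2+\int_0^vg(y)\,dy,\;u\,g(v)\Bigr).
\]
The function $g$ will be a magnified picture of $h$ near $v_M$. Accordingly, in this section $v$ takes both signs. Set
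\[
\mathcal K=\{G(v,u):1\le|v|\le3,\ |u|\le8\},\qquad d=\dist(\cdot,\mathcal K).
\]

We need two identities. The first describes contact discontinuities. We have $g(v)=v+\varepsilon$ for $v\ge1$ and $g(v)=v-\varepsilon$ for $v\le-1$. Hence, for $\lambda\in\{1,-1\}$ and $0\le a\le|v|-1$,
\begin{equation}\label{eq:contact}
G(v\pm a,u\pm\lambda a)=G(v,u)+a^2(0,0,0,1,\lambda)\pm a\,(1,\lambda,\lambda^2,\zeta,\lambda\zeta),\qquad\zeta=g(v)+\lambda u.
\end{equation}
The second describes symmetric jumps. If $g(v)=\lambda^2v$ and $u'=u-2\lambda v$, then, since $g$ is odd,
\begin{equation}\label{eq:symjump}
G(v,u)-G(-v,u')=\bigl(2v,\;2\lambda v,\;2\lambda^2v,\;\lambda v(u+u'),\;\lambda^2v(u+u')\bigr)\in\Lambda.
\end{equation}

\begin{lemma}\label{lem:open}
There is a bounded open set $\mathcal O\subset\R^5$ which satisfies \eqref{eq:inapprox} and contains a point of the form $P=(0,0,0,\bar E,\bar Q)$.
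\end{lemma}

\begin{proof}
Put $N(a,b)=(0,0,0,a^2+b^2,a^2-b^2)$ and
\[
\mathcal A_\pm=\bigl\{G(v,u)+N(a,b):\ a,b>0,\quad|v\mp2|+a+b<1,\quad|u|+a+b<8\bigr\}.
\]
The set $\mathcal A_\pm$ is bounded and lies in the hyperplane $\{f-v=\pm\varepsilon\}$. It is relatively open there, since $(v,u,E,Q)$ are coordinates on the hyperplane and $(a,b)\mapsto(a^2+b^2,a^2-b^2)$ is a local diffeomorphism for $a,b>0$.

\step1 \emph{For every $\delta>0$, we have $\mathcal A_\pm\subset(\mathcal A_\pm\cap\{d<\delta\})^{\lc}$, and four points suffice for each element.}

Let $Z=G(Y)+N(a,b)\in\mathcal A_+$; the case of $\mathcal A_-$ is identical. Consider the four points
\[
G\bigl(Y\pm a\cos\theta\,(1,1)\pm b\cos\theta\,(1,-1)\bigr)+N(a\sin\theta,b\sin\theta),
\]
with independent signs. For small $\theta>0$ they lie in $\mathcal A_+$, because $\cos\theta+\sin\theta\to1$ as $\theta\to0$. Their distance from $\mathcal K$ is $O(\theta^2)$. Average first over the second sign and then over the first. By \eqref{eq:contact}, each average is the midpoint of a segment with direction in $\Lambda$, and the final result is $Z$.

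\step2 \emph{For each $Z\in\mathcal A_\pm$ there is $Z'\in\mathcal A_\mp$ with $Z-Z'\in\Lambda$.}

Write $Z=G(v,u)+N(a,b)$. Choose $\lambda$ with $\lambda^2=g(v)/v$ and $\lambda vu\ge0$, and let $u'=u-2\lambda v$. Since $|2\lambda v|=2\sqrt{vg(v)}\le2\sqrt{12}<7$, we have $|u'|\le\max\{|u|,7\}$. As $a+b<1$, the point $Z'=G(-v,u')+N(a,b)$ lies in $\mathcal A_\mp$. Now apply \eqref{eq:symjump}.

\step3 \emph{Definition of $\mathcal O$ and $P$.}

Let $\mathcal N$ be the union of all lines with direction in $\Lambda$ which meet both $\mathcal A_+$ and $\mathcal A_-$. Such a line is transversal to the two parallel hyperplanes, so its small translates also meet both sets. Hence $\mathcal N$ is open in $\R^5$. By Step 2, it contains $\mathcal A_+\cup\mathcal A_-$. Define the open set
\[
\mathcal O=\mathcal N\cap\{|f-v|<\varepsilon\}.
\]
It is the union of the open segments $(Z_-,Z_+)$ with $Z_\pm\in\mathcal A_\pm$ and $Z_+-Z_-\in\Lambda$, so it is bounded. By \eqref{eq:symjump}, one such pair is
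\[
Z_\pm=G\bigl(\pm2,\pm\sqrt{2g(2)}\bigr)+N(\tfrac14,\tfrac14).
\]
Its midpoint $P$ has the required form.

\step4 \emph{Proof of \eqref{eq:inapprox}.}

Let $Z\in\mathcal O$ lie on the segment $(Z_-,Z_+)$. By Step 1, $Z_+$ is in the hull of four points of $\mathcal A_+\cap\{d<\delta\}$. Translate these points by $\mu(Z_--Z_+)$, with $\mu>0$ small. They stay in the open set $\mathcal N\cap\{d<\delta\}$, and they now satisfy $f-v=(1-2\mu)\varepsilon$. So they lie in $\mathcal O\cap\{d<\delta\}$, and
\[
Z_++\mu(Z_--Z_+)\in\bigl(\mathcal O\cap\{d<\delta\}\bigr)^{\lc}.
\]
The same holds for $Z_-+\mu(Z_+-Z_-)$. For small $\mu$, the point $Z$ lies between these two points, whose difference is in $\Lambda$.
\end{proof}

\section{Construction of the pressure}\label{sec:pressure}

\subsection{Choice of pressure function}
Let $h_0=-p_0$ and $c_M=\sqrt{h_0'(v_M)}$. Replacing $(t,u,p_0)$ by $(c_Mt,u/c_M,p_0/c_M^2)$, we may assume that $h_0'(v_M)=1$. Fix $\chi\in C_c^\infty((-4,4))$ with $\chi=1$ on $[-3,3]$, and define $p=-h$ by
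\[
h(v_M+\varepsilon y)=\bigl(1-\chi(y)\bigr)h_0(v_M+\varepsilon y)+\chi(y)\bigl(h_0(v_M)+\varepsilon g(y)\bigr).
\]
Then $h=h_0$ at $v_M$ and wherever $|v-v_M|\ge4\varepsilon$, and
\begin{equation}\label{eq:zoom}
h(v_M+\varepsilon y)=h(v_M)+\varepsilon g(y)\qquad\text{for }|y|\le3.
\end{equation}
Fix $v_*$ with $v_M<v_*<\min\{v_L,v_R\}$, and write $m(y,w)=\frac{h(w)-h(y)}{w-y}$ for the secant slope.

\begin{lemma}\label{lem:pressure}
For small $\varepsilon$, we have $\|h-h_0\|_{C^1}=O(\varepsilon)$ and $h'>0$, and $h'$ is decreasing on $[v_*,\infty)$. Moreover, let $w\ge v_*$ and $0<z<w$, and let $\ell$ be the affine function which agrees with $h$ at $z$ and $w$. Then
\begin{gather}
h'(w)<m(z,w)<h'(z),\label{eq:lax}\\
h<\ell\ \text{ on }(0,z),\qquad h>\ell\ \text{ on }(z,w).\label{eq:chord}
\end{gather}
\end{lemma}

\begin{proof}
By Taylor's formula, $h_0(v_M)+\varepsilon g(y)-h_0(v_M+\varepsilon y)$ and its $y$-derivative are $O(\varepsilon^2)$ for $|y|\le4$. This gives the $C^1$ bound and $h'>0$. On $[v_*,\infty)$ we have $h=h_0$, which is strictly concave.

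Next we show that $m(z,w)<h'(z)$. If $|z-v_M|\ge4\varepsilon$, both sides are the same as for $h_0$, and the claim follows from concavity. Otherwise $h'(z)=1+O(\varepsilon)$, while, uniformly in $w\ge v_*$,
\[
m(z,w)=m(v_M,w)+O(\varepsilon)\le m(v_M,v_*)+O(\varepsilon).
\]
The number $m(v_M,v_*)$ is less than $1$ and independent of $\varepsilon$, so the claim holds again.

It follows that $\partial_zm(z,w)=(m(z,w)-h'(z))/(w-z)<0$. Thus $m(\cdot,w)$ decreases strictly to $h'(w)$, which proves \eqref{eq:lax}. Finally, $h(y)-\ell(y)=(w-y)\bigl(m(z,w)-m(y,w)\bigr)$ gives \eqref{eq:chord}.
\end{proof}

\subsection{Calculation of the entropy productions}
Write $[\,\cdot\,]$ for the value at $U_+$ minus the value at $U_-$. We call $(U_-,U_+,\sigma)$ a \emph{jump} if it satisfies the Rankine--Hugoniot conditions
\begin{equation}\label{eq:RH}
[u]=-\sigma[v],\qquad[h]=\sigma^2[v].
\end{equation}
The case $U_-=U_+$ is allowed. A jump is \emph{entropic} if its production $\mathcal P=[q]-\sigma[\eta]$ is at most $0$. Its \emph{chord} is the affine function $\ell$ of slope $\sigma^2$ with $\ell(v_\pm)=h(v_\pm)$.

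\begin{lemma}[Factorization]\label{lem:factor}
Write $\hat v=v-v_M$, $\hat u=u-u_M$, $\hat h=h(v)-h(v_M)$, and put
\begin{gather*}
\alpha(U,\sigma)=\hat u+\sigma\hat v,\qquad\beta(U,\sigma)=\hat h+\frac\sigma2(\hat u-\sigma\hat v),\\
B(v,\sigma)=\int_{v_M}^v\bigl(h(v)+\sigma^2(y-v)-h(y)\bigr)\,dy.
\end{gather*}
Then
\begin{equation}\label{eq:factor}
\boxed{\;\Qcal(U;U_M,\sigma)=-\alpha(U,\sigma)\,\beta(U,\sigma)+\sigma B(v,\sigma).\;}
\end{equation}
For a jump with chord $\ell$, we have $[\alpha]=[\beta]=0$ and
\begin{equation}\label{eq:production}
B(v_\pm,\sigma)=\int_{v_M}^{v_\pm}(\ell-h)\,dy,\qquad\mathcal P=\sigma\int_{v_-}^{v_+}(\ell-h)\,dy.
\end{equation}
\end{lemma}

\begin{proof}
To obtain \eqref{eq:factor}, add the two identities
\begin{align*}
-\alpha\beta&=-\hat u\hat h-\frac\sigma2\hat u^2-\sigma\hat v\hat h+\frac{\sigma^3}2\hat v^2,\\
\sigma B&=\sigma\hat v\hat h-\frac{\sigma^3}2\hat v^2-\sigma\int_{v_M}^v\bigl(h(y)-h(v_M)\bigr)\,dy.
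\end{align*}
The other claims follow from \eqref{eq:RH}, since $\mathcal P=[\Qcal(\cdot\,;U_M,\sigma)]=\sigma[B]$.
\end{proof}

We have not changed the pressure at $v_L$, $v_M$ or $v_R$, so $\bar U$ is still a weak solution. Its two jumps are Lax shocks by \eqref{eq:lax}. Their chords $\ell_1,\ell_2$ do not depend on $\varepsilon$, and their productions are
\[
\mathcal P_1=-|\sigma_1|\int_{v_M}^{v_L}(h-\ell_1)\,dy,\qquad\mathcal P_2=-\sigma_2\int_{v_M}^{v_R}(h-\ell_2)\,dy.
\]
As $\varepsilon\to0$, the function $h$ tends uniformly to the strictly concave function $h_0$. Hence there is $c_0>0$ such that
\begin{equation}\label{eq:strict}
\mathcal P_1,\mathcal P_2\le-c_0\qquad\text{for all small }\varepsilon.
\end{equation}
In particular, $\bar U$ is an entropy solution. It has the Strong Trace Property by dominated convergence.

\section{Positive side of the main theorem: $L^2$ stability}\label{sec:pos}

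In this section $\varepsilon$ and $\mathcal V$ are fixed. The letters $c,C$ denote positive constants which do not depend on the solution $U$.

\subsection{The dissipation estimate}
We first choose the velocity of the shift for the $1$-shock. By \eqref{eq:lax}, the quantity
\[
B(v_L,\sigma)=\int_{v_M}^{v_L}\bigl(m(y,v_L)-\sigma^2\bigr)(v_L-y)\,dy
\]
is positive when $\sigma^2=h'(v_L)$. By continuity, we can fix first $\kappa>\sqrt{h'(v_L)}$ and then $r>0$ so that
\begin{equation}\label{eq:kappa}
v_L-2r\ge v_*,\qquad h'(v_L-2r)<\kappa^2,\qquad B(v,-\kappa)>0\ \text{ for }|v-v_L|\le r.
\end{equation}
Fix $\bar c$ larger than both $\kappa$ and $\max_{\overline{\mathcal V}}\sqrt{h'}$. Let $V$ be a continuous nondecreasing function with
\[
V(v)=-\bar c\ \text{ for }v\le v_L-2r,\qquad V(v)=-\kappa\ \text{ for }v\ge v_L-r.
\]

\begin{proposition}\label{prop:diss}
There is $c>0$ such that the following holds for all sufficiently small $a>0$. If $(U_-,U_+,\sigma)$ is an entropic jump, with $U_\pm\in\overline{\mathcal V}$ and with $\sigma$ in the closed interval between $V(v_-)$ and $V(v_+)$, then
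\[
a\,\Qcal(U_+;U_M,\sigma)-\Qcal(U_-;U_L,\sigma)\le-ac\,(\sigma-\sigma_1)^2.
\]
\end{proposition}

\begin{proof}
Note that $-\bar c\le\sigma\le-\kappa<0$. Put $e=|U_--U_L|$. It suffices to prove the two inequalities
\begin{align}
\Qcal(U_-;U_L,\sigma)&\ge ce^2,\label{eq:left}\\
\Qcal(U_+;U_M,\sigma)&\le-c(\sigma-\sigma_1)^2+Ce^2.\label{eq:right}
\end{align}

\step1 \emph{Proof of \eqref{eq:left}.}

We have
\begin{equation}\label{eq:order}
v_+\le\max\{v_-,v_*\},
\end{equation}
since otherwise \eqref{eq:chord} and \eqref{eq:production} would give $\mathcal P>0$. As $V$ is nondecreasing and takes its minimum at $v_*$, we get $V(v_+)\le V(v_-)$. Hence $\sigma\le V(v_-)$, and
\[
\Qcal(U_-;U_L,\sigma)\ge q(U_-;U_L)+|V(v_-)|\,\eta(U_-\mid U_L).
\]
If $v_-\ge v_L-2r$, apply \eqref{eq:fluxbound} with $k=\sqrt{h'(v_L-2r)}<\kappa\le|V(v_-)|$. Otherwise, apply it with $k=\max_{\overline{\mathcal V}}\sqrt{h'}<\bar c=|V(v_-)|$. In both cases \eqref{eq:left} follows.

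\step2 \emph{Proof of \eqref{eq:right}.}

All the quantities are bounded, so for $e>r$ it is enough to take $C$ large. Let $e\le r$. Then $v_->v_*>v_M$, and $v_+\le v_-$ by \eqref{eq:order}.

We claim that $B(v_+,\sigma)\ge0$. If $v_+=v_-$, then $\sigma=-\kappa$ and we use \eqref{eq:kappa}. If $v_+<v_-$, then by \eqref{eq:chord} the function $\ell-h$ is positive on $(0,v_+)$ and negative on $(v_+,v_-)$. So $\int_{v_M}^{v_+}(\ell-h)\,dy\ge0$, whether $v_M$ lies to the left or to the right of $v_+$. This proves the claim. Lemma~\ref{lem:factor} now gives
\[
\Qcal(U_+;U_M,\sigma)\le-\alpha(U_-,\sigma)\,\beta(U_-,\sigma).
\]
Let $D=v_L-v_M$. At $U_L$ we have $\hat u=-\sigma_1D$ and $\hat h=\sigma_1^2D$. Therefore
\[
\alpha(U_-,\sigma)=D(\sigma-\sigma_1)+O(e),\qquad\beta(U_-,\sigma)=-\frac D2(\sigma+2\sigma_1)(\sigma-\sigma_1)+O(e).
\]
Since $-(\sigma+2\sigma_1)\ge2|\sigma_1|$, we obtain
\[
\Qcal(U_+;U_M,\sigma)\le-|\sigma_1|D^2(\sigma-\sigma_1)^2+Ce|\sigma-\sigma_1|+Ce^2.
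\]
Young's inequality gives \eqref{eq:right}.
\end{proof}

\subsection{Construction of the shift}

\begin{lemma}[cf.\ \cite{LV}]\label{lem:shift}
For each $U\in\Sweak$ there is a Lipschitz curve $\gamma$ with $\gamma(0)=0$ such that, for almost every $t$, the triple $(U_-(t),U_+(t),\dot\gamma(t))$ is an entropic jump and $\dot\gamma(t)$ lies in the closed interval $I(t)$ between $V(v_-(t))$ and $V(v_+(t))$.
\end{lemma}

\begin{proof}
Solve
\[
\dot\gamma^n(t)=n\int_0^{1/n}V\bigl(v(\gamma^n(t)+y,t)\bigr)\,dy,\qquad\gamma^n(0)=0.
\]
This is possible because the right side is bounded, measurable in $t$, and Lipschitz in the position. Along a subsequence, $\gamma^n\to\gamma$ uniformly and $\dot\gamma^n\to\dot\gamma$ weakly-$*$. Let $U_\pm$ be the traces along $\gamma$. The number $\dot\gamma^n(t)$ is an average of $V(v(\cdot,t))$ over an interval whose endpoints tend to $\gamma(t)$. Hence $\dist(\dot\gamma^n(t),I(t))\to0$ almost everywhere, and so in $L^1$. In the weak limit, $\dot\gamma(t)\in I(t)$.

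Next, test \eqref{eq:weak} with $\vartheta(t)(1-n|x-\gamma(t)|)_+$, where $0\le\vartheta\in C_c^\infty((0,T))$, and let $n\to\infty$. This gives $[j]-\dot\gamma[\rho]\le0$ almost everywhere, for each of the five pairs $(\rho,j)$. These inequalities are \eqref{eq:RH} and $\mathcal P\le0$.
\end{proof}

Let $U\in\Sweak$, and call this curve $\gamma_1$. By Proposition~\ref{prop:diss}, the traces along $\gamma_1$ satisfy
\begin{equation}\label{eq:D1}
D_1:=a\,\Qcal(U_+;U_M,\dot\gamma_1)-\Qcal(U_-;U_L,\dot\gamma_1)\le-ac\,(\dot\gamma_1-\sigma_1)^2.
\end{equation}
The reflection $(x,u)\mapsto(-x,-u)$ preserves \eqref{eq:system} and the relative entropy. It changes the sign of all speeds and of $\Qcal$, and it turns the $2$-shock into a $1$-shock. So the same argument gives a curve $\gamma_2$ with $\gamma_2(0)=0$, along which
\begin{equation}\label{eq:D2}
D_2:=\Qcal(U_+;U_R,\dot\gamma_2)-a\,\Qcal(U_-;U_M,\dot\gamma_2)\le-ac\,(\dot\gamma_2-\sigma_2)^2.
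\end{equation}
We fix one large $\bar c$, and then one small $a$, for both shocks. Then $-\bar c\le\dot\gamma_1<0<\dot\gamma_2\le\bar c$.

\subsection{Proof of \eqref{eq:stability}}

\step1 \emph{Summation over the three regions.}

On the regions $x<\gamma_1(t)$, $\gamma_1(t)<x<\gamma_2(t)$ and $x>\gamma_2(t)$, let $U_{\mathrm{shift}}$ equal $U_L$, $U_M$, $U_R$, and let the weight $\mathsf a$ equal $1$, $a$, $1$. Put
\[
\mathcal E=\mathsf a\,\eta(U\mid U_{\mathrm{shift}}),\qquad\mathcal F=\mathsf a\,q(U;U_{\mathrm{shift}}).
\]
By \eqref{eq:fluxbound}, $|\mathcal F|\le\bar c\,\mathcal E$. Apply \eqref{eq:weak} to the entropies relative to $U_L$, $U_M$ and $U_R$, with a test function $\varphi\ge0$ multiplied respectively by
\[
\min\{1,n(\gamma_1-x)_+\},\qquad\min\{1,n(x-\gamma_1)_+,n(\gamma_2-x)_+\},\qquad\min\{1,n(x-\gamma_2)_+\}.
\]
Add the results with weights $1,a,1$ and let $n\to\infty$. By the Strong Trace Property,
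\begin{equation}\label{eq:summed}
\iint(\mathcal E\varphi_t+\mathcal F\varphi_x)\,dx\,dt+\int\eta(U^0\mid\bar U^0)\varphi(x,0)\,dx+\sum_{i=1}^2\int D_i(t)\varphi(\gamma_i(t),t)\,dt\ge0.
\end{equation}

Set $s=2\bar c$. Fix $\tau\in[0,T]$ and let
\[
\Delta=\|U^0-\bar U^0\|_{L^2((-R-s\tau,R+s\tau))}.
\]
From now on, constants may depend on $R$ and $T$. Since $\mathcal V$ is bounded, $\Delta\le C\Delta^{1/2}$. This settles the case $\tau=0$, so let $0<t'<\tau$.

In \eqref{eq:summed} take $\varphi=\vartheta_1(t)\,\vartheta_2(|x|+\bar ct)$, where $\vartheta_1$ and $\vartheta_2$ are nonincreasing Lipschitz approximations of the indicators of $[0,t']$ and $[0,R+s\tau]$. The terms containing $\vartheta_2'$ have a nonpositive sum, because $|\mathcal F|\le\bar c\,\mathcal E$. Up to time $\tau$, both curves and the interval $(-R,R)$ stay in the region $|x|+\bar ct<R+s\tau$. So \eqref{eq:D1} and \eqref{eq:D2} give, for almost every $t'\in(0,\tau)$,
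\begin{equation}\label{eq:energy}
\|(U-U_{\mathrm{shift}})(\cdot,t')\|_{L^2((-R,R))}^2+\sum_{i=1}^2\int_0^{t'}(\dot\gamma_i-\sigma_i)^2\,dt\le C\Delta^2.
\end{equation}

\step2 \emph{Removing the shifts.}

By the Cauchy--Schwarz inequality and \eqref{eq:energy},
\[
\|(U_{\mathrm{shift}}-\bar U)(\cdot,t')\|_{L^2(\R)}^2\le C\sum_{i=1}^2|\gamma_i(t')-\sigma_it'|\le C\Delta.
\]
Hence, for almost every $t'\in(0,\tau)$,
\[
\|(U-\bar U)(\cdot,t')\|_{L^2((-R,R))}\le C(\Delta+\Delta^{1/2})\le K\Delta^{1/2}.
\]
Let $t'\uparrow\tau$. Weak continuity in time and weak lower semicontinuity of the norm give \eqref{eq:stability}. This proves part (ii) of Theorem~\ref{thm:main}.\qed

\section{Negative side of the main theorem via convex integration}\label{sec:neg}

\step1 \emph{Filling the wedge.}

Let $\mathcal K$, $\mathcal O$ and $P=(0,0,0,\bar E,\bar Q)$ be as in Section~\ref{sec:open}, and let $W$ be given by Proposition~\ref{prop:ci}. The point $P$ is the mean over $S$ of the $\mathcal K$-valued map $P+W$. So $\bar E$ and $\bar Q$ are bounded independently of $\varepsilon\le1$.

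Let $\Omega=\{\sigma_1t<x<\sigma_2t\}$ be the wedge in which $\bar U=U_M$. For $n\in\mathbb N$, write $\Omega$, up to a null set, as a countable union of disjoint dyadic squares of side at most $2^{-n}$. Let $W^n$ be the sum of the copies of $W$ on these squares. The sum converges boundedly, so $W^n$ solves \eqref{eq:linear} in all of $\R^2$. Denote its first two components by $(v^n,u^n)$. Almost everywhere in $\Omega$ we have $1\le|v^n|\le3$ and $|u^n|\le8$. Since $G(0,0)=0$,
\begin{equation}\label{eq:GW}
G(v^n,u^n)=W^n+\one_\Omega P\qquad\text{a.e.\ in }\R^2.
\end{equation}
Define
\[
U^n=\bar U+\varepsilon(v^n,u^n).
\]
Then $|U^n-\bar U|\le9\varepsilon$. In particular, for small $\varepsilon$ all the $U^n$ take values in one state space.

\step2 \emph{The equations and the entropy inequality.}

Let $\Phi(U)=\bigl(v,\,u,\,h(v),\,\eta(U\mid U_M),\,-q(U;U_M)\bigr)$. By \eqref{eq:zoom} and \eqref{eq:GW},
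\[
\Phi(U^n)=\Phi(\bar U)+\operatorname{diag}(\varepsilon,\varepsilon,\varepsilon,\varepsilon^2,\varepsilon^2)\,(W^n+\one_\Omega P).
\]
The field $W^n$ solves \eqref{eq:linear} in $\R^2$ and vanishes for $t<0$. So it contributes nothing to \eqref{eq:weak}, even for test functions which do not vanish at $t=0$. The first three components of $P$ are zero. Hence $U^n$ is a weak solution with data $\bar U^0$. Its entropy production, tested up to $t=0$ with these data, is
\begin{multline*}
\mathcal P_1\delta_1+\mathcal P_2\delta_2+\varepsilon^2(\bar E\,\partial_t-\bar Q\,\partial_x)\one_\Omega\\
=\bigl(\mathcal P_1-\varepsilon^2(\sigma_1\bar E+\bar Q)\bigr)\delta_1+\bigl(\mathcal P_2+\varepsilon^2(\sigma_2\bar E+\bar Q)\bigr)\delta_2,
\end{multline*}
where $\langle\delta_i,\varphi\rangle=\int_0^\infty\varphi(\sigma_it,t)\,dt$. By \eqref{eq:strict}, both coefficients are negative for small $\varepsilon$. Thus every $U^n$ is an entropy solution.

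\step3 \emph{Infinitely many solutions.}

The fields $W^n$ are uniformly bounded and have mean zero on squares of side at most $2^{-n}$. Hence $U^n\to\bar U$ weakly-$*$. On the other hand, $|U^n-\bar U|\ge\varepsilon$ almost everywhere in $\Omega$, so no $U^n$ equals $\bar U$. The sequence therefore has infinitely many distinct terms. This proves part (i) and completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
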